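\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\mathcal{O}_m}
\newcommand{\Wass}{\mathcal{W}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ker}{Ker}

\title[A short proof of the CLT for random sections of $\ell_p^n$-balls]{A short proof of the central limit theorem for small codimensional random sections of $\ell_p^n$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Central Limit Theorem of Adamczak, Pivovarov and Simanjuntak for the volume of the section of the unit ball of $\ell_p^n$ by a uniform random subspace of fixed codimension $d$, including convergence in all Wasserstein distances. Fourier inversion and a telescoping sum reduce the statement to the classical CLT for i.i.d.\ random variables. The argument works for all $p\in(0,\infty]$ and all $d$, whereas for $d\ge 2$ the original theorem requires $p\le 2$. It also corrects the value of the limiting variance for $d\ge 2$.
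\end{abstract}

\maketitle

\section{Introduction}

Volumes of random sets often have Gaussian fluctuations. This is known, for example, for Gaussian polytopes (B\'ar\'any and Vu \cite{BV}), for projections of the cube onto random subspaces of fixed dimension (Paouris--Pivovarov--Zinn \cite{PPZ}), and for fixed-dimensional projections and sections of $\ell_p^n$-balls (Prochno--Th\"ale--Tuchel \cite{PTT}). The subject of this note is central sections of fixed \emph{codimension}.

Let $B_p^n$ be the unit ball of $\ell_p^n$, $0<p\le\infty$, and let $H_n\subset\R^n$ be a Haar distributed subspace of codimension $d$. Put
\[
R_n=\frac{\Vol_{n-d}(B_p^n\cap H_n)}{\Vol_{n-d}(B_p^{n-d})}.
\]
The first order asymptotics of $\E R_n$ were found by Koldobsky and Lifshits \cite{KL}. For $p\ge1$, convergence of $R_n$ in probability to a constant also follows from the pointwise version, due to Eldan and Klartag \cite{EK}, of Klartag's CLT for convex bodies \cite{Kl}.

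The fluctuations of $R_n$ were determined by Adamczak, Pivovarov and Simanjuntak \cite{APS}. Their main result \cite[Theorem 3.1]{APS} says that for $p\le 2$ and explicit constants $a_{p,d}$, $b_{p,d}$, the variables $n^{3/2}(R_n-a_{p,d}-b_{p,d}/n)$ converge to a Gaussian limit in every Wasserstein distance. The proof starts from a formula of Nayar and Tkocz \cite{NT}, which expresses $R_n$ as a negative moment of a random determinant built from stable laws. It then uses concentration on the sphere, reverse H\"older inequalities for positive and negative moments of polynomials, and the Hoeffding decomposition of a randomly normalized $U$-statistic of order $2d-1$. A separate argument, based on a formula from \cite{CNT} and an Edgeworth expansion, gives weak convergence for $d=1$ and all $p$. The case $p>2$, $d\ge2$ is left open there, for want of a suitable multivariate Edgeworth expansion \cite[Remark 6.2]{APS}.

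We give one elementary argument which needs none of these results. It yields the following.
\begin{itemize}
\item The CLT holds in all Wasserstein distances for every $p\in(0,\infty]$ and every $d$ (Theorem \ref{thm:CLT}). To our knowledge the case $p>2$, $d\ge2$ is new.
\item The expected value satisfies $\E R_n=a_{p,d}+b_{p,d}/n+O(n^{-2})$ (Corollary \ref{cor:mean}). The error term in \cite{APS} is $o(n^{-3/2})$.
\item The factor $d(d+5)$ in the limiting variance stated in \cite{APS} must be replaced by $2d(d+2)$. The two agree only for $d=1$. The cause is a small slip in the final computation there, which we locate in Remark \ref{rem:variance}.
\end{itemize}

Our approach is to write $R_n$ as the integral over $H_n^\perp$ of a product of characteristic functions and to subtract a \emph{radial} function whose integral is exactly $a_{p,d}+b_{p,d}/n$. Only then do we parametrize $H_n^\perp$ by a Gaussian matrix $G$. Since the centering has already been done, all we need to know about the Jacobian is that it is close to $1$. For each fixed $t\in\R^d$ the vector $Gt$ has independent coordinates, so the integrand is easy to estimate in $L_q$, and Minkowski's inequality carries the estimate over to the integral.

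The ingredients have a long history. The volume formula is classical; see P\'olya \cite{Po}, Ball \cite{Ba}, Meyer and Pajor \cite{MP}, and Koldobsky \cite{Ko}. Formulas of this kind were applied to random sections in \cite{KL}. The Gaussian parametrization and its Jacobian appear in \cite{PPZ}, where the Jacobian contributes to the limit. The telescoping sum is Lindeberg's replacement method \cite{Li}. Expansions of characteristic functions of randomly weighted sums in terms of the fourth powers of the weights were used by Klartag and Sodin \cite{KS} and by Bobkov \cite{Bo}, who also compares with an Edgeworth correction that does not depend on the weights. Finally, an equivalent form of the identity \eqref{eq:Hermite} below is used for $d=1$ in \cite[Section 6]{APS}.

Section \ref{sec:notation} fixes the notation and Section \ref{sec:main} states the results. Section \ref{sec:tools} contains two short lemmas, and Section \ref{sec:proof} the proof of the theorem.

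\section{Notation}\label{sec:notation}

We write $|\cdot|_p$ for the $\ell_p$ (quasi-)norm, $|\cdot|$ for the Euclidean norm, and $\|X\|_q=(\E|X|^q)^{1/q}$. Integrals over a subspace are taken with respect to its Lebesgue measure. Unless stated otherwise, $C$ and $c$ are positive constants which may depend on $p$, $d$ and $q$, and may change from line to line.

Following \cite{APS}, we write $X_n=\Om(\varepsilon_n)$ if $\limsup_n\|X_n\|_q/\varepsilon_n<\infty$ for every $q\ge1$. By H\"older's inequality such bounds can be multiplied. The Wasserstein distance $\Wass_q$ between two laws on $\R$ is the infimum of $\|X-Y\|_q$ over all pairs $(X,Y)$ with these marginals.

For $n>d$, let $G$ be an $n\times d$ matrix whose rows $g_1,\dots,g_n$ are independent standard Gaussian vectors in $\R^d$. Almost surely $G$ has rank $d$, and by rotation invariance $\Ker G^T$ is Haar distributed. We may therefore take $H_n=\Ker G^T$, so that $H_n^\perp=G\R^d$.

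\section{Main results}\label{sec:main}

For $0<p<\infty$ let
\[
a_{p,d}=\Big(\frac{2\,\Gamma(1+1/p)^2\,\Gamma(1/p)}{\pi\,\Gamma(3/p)}\Big)^{d/2},\qquad
\kappa_p=\frac{\Gamma(5/p)\Gamma(1/p)}{\Gamma(3/p)^2}-3,
\]
and let $a_{\infty,d}=(6/\pi)^{d/2}$, $\kappa_\infty=-6/5$. Set
\[
b_{p,d}=\frac{d(d+2)}{8}\,a_{p,d}\,\kappa_p,\qquad
\Sigma_{p,d}^2=\frac{d(d+2)}{8}\,a_{p,d}^2\,\kappa_p^2 .
\]
The constants $a_{p,d}$ and $b_{p,d}$ are the same as in \cite{APS}.

\begin{theorem}\label{thm:CLT}
Let $p\in(0,\infty]$ and let $d$ be a positive integer. As $n\to\infty$, the random variables
\[
D_n=n^{3/2}\Big(\frac{\Vol_{n-d}(B_p^n\cap H_n)}{\Vol_{n-d}(B_p^{n-d})}-a_{p,d}-\frac{b_{p,d}}{n}\Big)
\]
converge to $\mathcal N(0,\Sigma_{p,d}^2)$ in distribution and in $\Wass_q$ for every $q\ge1$. More precisely, with
\[
L(x)=|x|^4-2(d+2)|x|^2+d(d+2),\qquad x\in\R^d,
\]
we have $\E L(g_1)=0$, $\E L(g_1)^2=8d(d+2)$, and
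\begin{equation}\label{eq:expansion}
D_n=\frac{a_{p,d}\,\kappa_p}{8}\cdot\frac1{\sqrt n}\sum_{j=1}^nL(g_j)+\Om(n^{-1/2}).
\end{equation}
\end{theorem}

For $p=2$ we have $\kappa_2=0$, and the limit is the point mass at zero. Taking expectations in \eqref{eq:expansion} gives the following.

\begin{cor}\label{cor:mean}
For all $p\in(0,\infty]$ and $d\ge1$,
\[
\E\Vol_{n-d}(B_p^n\cap H_n)=\Vol_{n-d}(B_p^{n-d})\Big(a_{p,d}+\frac{b_{p,d}}n+O(n^{-2})\Big).
\]
\end{cor}

\begin{remark}\label{rem:variance}
In our notation, the variance stated in \cite[Theorem 3.1]{APS} is $d(d+5)a_{p,d}^2\kappa_p^2/16$. (We refer to the arXiv version throughout, and have not compared it with the journal version.) For $d\ge2$ and $\kappa_p\ne0$ this differs from $\Sigma_{p,d}^2$.

The difference arises in \cite[Section 5.4]{APS}. There the terms of the sum $\sum_{1\le i\ne j\le d}(\eta_i^2-1)(\eta_j^2-1)$, with $\eta_i$ independent standard Gaussian variables, are treated as uncorrelated, which gives the variance $4d(d-1)$. Each product occurs twice, however, so the variance is $8d(d-1)$. After this change, the factor $24d+4d(d-1)=4d(d+5)$ obtained there becomes $24d+8d(d-1)=8d(d+2)$, and the two results agree. The number $8d(d+2)$ is familiar as the asymptotic variance of Mardia's multivariate kurtosis for Gaussian samples \cite{Ma}.
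\end{remark}

\section{Tools}\label{sec:tools}

From now on $p$ and $d$ are fixed, and we write $a,b,\kappa$ for $a_{p,d},b_{p,d},\kappa_p$.

\subsection{Sums of independent random variables}
If $X_1,X_2,\dots$ are i.i.d., centered and have all moments, then
\begin{equation}\label{eq:sums}
\frac1{\sqrt n}\sum_{j=1}^nX_j=\Om(1).
\end{equation}
Indeed, in the expansion of $\E(\sum_jX_j)^{2k}$ only the $O(n^k)$ terms with at most $k$ distinct indices can be nonzero.

Convergence in $\Wass_q$ is equivalent to weak convergence together with convergence of the $q$-th absolute moments \cite[Theorem 7.12]{Vi}. By uniform integrability, a weakly convergent sequence which is $\Om(1)$ therefore converges in every $\Wass_q$.

\subsection{The volume formula}
For $p<\infty$ let
\[
f(x)=\frac{\beta}{2\Gamma(1+1/p)}e^{-|\beta x|^p},\qquad \beta^2=\frac{\Gamma(3/p)}{\Gamma(1/p)},
\]
and for $p=\infty$ let $f$ be the uniform density on $[-\sqrt3,\sqrt3]$. Let $X$ be a random variable with density $f$. It is symmetric and has all moments. Using $\int_0^\infty x^ke^{-x^p}dx=\frac1p\Gamma(\frac{k+1}p)$ when $p<\infty$, we find
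\[
\E X^2=1,\qquad \E X^4=3+\kappa,\qquad a=(2\pi)^{-d/2}f(0)^{-d}.
\]
Let $\varphi$ be the characteristic function of $X$, which is real and even, and put
\[
\gamma(s)=e^{-s^2/2},\qquad \Phi(y)=\prod_{j=1}^n\varphi(y_j),\quad y\in\R^n .
\]

\begin{lemma}\label{le:volume}
If $H\subset\R^n$ is a subspace of codimension $d$ and $\Phi$ is integrable on $H^\perp$, then
\[
\frac{\Vol_{n-d}(B_p^n\cap H)}{\Vol_{n-d}(B_p^{n-d})}=\frac{a}{(2\pi)^{d/2}}\int_{H^\perp}\Phi(y)\,dy .
\]
\end{lemma}

\begin{proof}
The function $F(x)=\prod_{j=1}^nf(x_j)$ is a nonincreasing function of $|x|_p$. Integration over its level sets shows that $\int_HF$ equals $\Vol_{n-d}(B_p^n\cap H)$ times a factor independent of $H$. For a coordinate subspace $\int_HF=f(0)^d$. Hence the left-hand side above equals $f(0)^{-d}\int_HF$.

By Fubini's theorem, the marginal density $z\mapsto\int_HF(x+z)\,dx$ on $H^\perp$ has Fourier transform $\Phi|_{H^\perp}$. This density is continuous at $0$ by dominated convergence: $F$ is continuous at almost every point of $H$, and $F(x+z)\le C_{n,p}(1+|x|)^{-n}$ for $x\in H$, $z\in H^\perp$, because $|x+z|\ge|x|$. Fourier inversion at $0$ now gives $\int_HF=(2\pi)^{-d}\int_{H^\perp}\Phi$.
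\end{proof}

\subsection{Products of characteristic functions}
The next lemma provides all the integrability that we need.

\begin{lemma}\label{le:decay}
Let $\xi$ be a standard Gaussian vector in $\R^n$, let $r\ge0$, and put $y=r\xi/\sqrt n$. Let $P=\prod_j\psi_j(y_j)$, where $j$ runs over at least $n-1$ of the indices $1,\dots,n$ and each $\psi_j$ is $\varphi$ or $\gamma$. If $q\ge2$, $M\ge1$ and $n\ge2qM$, then
\[
\|P\|_q\le C_{p,q,M}\,(1+r)^{-M}.
\]
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$. Since $\varphi^2$ is the characteristic function of $X-X'$,
\[
m(s):=\E\varphi(s\xi_1)^2=\E e^{-s^2(X-X')^2/2}.
\]
Thus $0<m(s)<1$ for $s>0$, and $m(s)=1-s^2+o(s^2)$ as $s\to0$. Also $m(s)\le\sqrt{2\pi}f(0)/s$, because the density of $X-X'$ is at most $f(0)$. So the continuous positive function $(m(s)^{-2}-1)/s^2$ stays away from zero near $0$ and near $\infty$, and hence on all of $(0,\infty)$. In other words,
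\[
\E\varphi(s\xi_1)^2\le(1+cs^2)^{-1/2},\qquad s\ge0,
\]
with $c=c(p)>0$. After decreasing $c$, the same bound holds for $\gamma$, which is the function $\varphi$ for $p=2$.

Put $N=2qM$. Using $|P|\le1$, independence, and Bernoulli's inequality $(1+x/n)^{n/N}\ge1+x/N$ for $x\ge0$, we obtain
\[
\E|P|^q\le\E P^2\le\Big(1+\frac{cr^2}n\Big)^{-n/4}\le\Big(1+\frac{cr^2}N\Big)^{-N/4}\le C_{p,q,M}(1+r)^{-qM}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:CLT}}\label{sec:proof}

\subsection{Preliminary steps}
Consider the radial function
\[
\Psi(y)=e^{-|y|^2/2}\Big(1+\frac{\kappa}{8n}|y|^4\Big),\qquad y\in\R^n .
\]
A standard Gaussian vector $Z$ in $\R^d$ satisfies $\E|Z|^4=d(d+2)$. Hence, whatever the subspace $H_n$ is,
\begin{equation}\label{eq:radial}
\frac a{(2\pi)^{d/2}}\int_{H_n^\perp}\Psi(y)\,dy=a+\frac bn .
\end{equation}

We parametrize $H_n^\perp$ by $t\mapsto Gt/\sqrt n$, $t\in\R^d$. The Jacobian of this map is $J_n=\det(G^TG/n)^{1/2}$. For each fixed $t\neq0$,
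\begin{equation}\label{eq:fixed-t}
\frac{Gt}{\sqrt n}=\frac{r\xi}{\sqrt n},\quad\text{where } r=|t| \text{ and } \xi=\Big(\frac{\langle g_j,t\rangle}{|t|}\Big)_{j\le n}\text{ is standard Gaussian in }\R^n .
\end{equation}
Lemma \ref{le:decay} with $q=2$ and $M=d+1$ shows that $\E\int_{\R^d}|\Phi(Gt/\sqrt n)|\,dt<\infty$ for large $n$. So Lemma \ref{le:volume} applies to $H_n$ almost surely. Subtracting \eqref{eq:radial} and changing variables, we get
\begin{equation}\label{eq:exact}
D_n=aJ_nI_n,\qquad I_n=\frac{1}{(2\pi)^{d/2}}\int_{\R^d}n^{3/2}(\Phi-\Psi)\Big(\frac{Gt}{\sqrt n}\Big)\,dt .
\end{equation}

By \eqref{eq:sums}, the entries of $G^TG/n-\mathrm{Id}=\frac1n\sum_j(g_jg_j^T-\mathrm{Id})$ are $\Om(n^{-1/2})$. Since $J_n^2-1$ is a fixed polynomial in these entries with no constant term,
\begin{equation}\label{eq:Jacobian}
|J_n-1|\le|J_n^2-1|=\Om(n^{-1/2}).
\end{equation}

\subsection{Linearization}
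We now expand the integrand of $I_n$ at a single point $t$. Let $\lambda=\kappa/24$, and let $h(x)=x^4-6x^2+3$ be the fourth Hermite polynomial.

\begin{prop}\label{prop:pointwise}
Let $\xi$ be a standard Gaussian vector in $\R^n$ and $S=n^{-1/2}\sum_{j}h(\xi_j)$. For $q\ge1$, $n\ge4q(d+9)$ and all $r\ge0$,
\[
\Big\|\,n^{3/2}(\Phi-\Psi)\Big(\frac{r\xi}{\sqrt n}\Big)-\lambda r^4e^{-r^2/2}S\,\Big\|_q\le\frac{C}{\sqrt n\,(1+r)^{d+1}} .
\]
\end{prop}

\begin{proof}
Put $y=r\xi/\sqrt n$ and $M=d+9$. Taylor's formula at $0$ gives
\begin{equation}\label{eq:Taylor}
|\varphi(s)-\gamma(s)(1+\lambda s^4)|\le Cs^6,\qquad|\varphi(s)-\gamma(s)|\le Cs^4 .
\end{equation}
These bounds hold for all $s\in\R$, since the left-hand sides are bounded. We replace the factors of $\Phi$ one at a time. For $0\le k\le n$ let
\[
\Phi_k(y)=\Big(1+\lambda\sum_{j\le k}y_j^4\Big)\prod_{j\le k}\gamma(y_j)\prod_{j>k}\varphi(y_j),
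\]
so that $\Phi_0=\Phi$. With $P_k=\prod_{j<k}\gamma(y_j)\prod_{j>k}\varphi(y_j)$ we have
\[
\Phi_{k-1}(y)-\Phi_k(y)=P_k\Big[\varphi(y_k)-\gamma(y_k)(1+\lambda y_k^4)+\lambda\big(\varphi(y_k)-\gamma(y_k)\big)\sum_{j<k}y_j^4\Big].
\]
By \eqref{eq:Taylor}, the bracket is at most $C(y_k^6+y_k^4\sum_{j<k}y_j^4)$ in absolute value, so its $L_{2q}$-norm is at most $C(r^6+r^8)n^{-3}$. By Lemma \ref{le:decay}, $\|P_k\|_{2q}\le C(1+r)^{-M}$. Applying the Cauchy--Schwarz inequality and summing over $k$, we get
\begin{equation}\label{eq:swap}
n^{3/2}\|\Phi(y)-\Phi_n(y)\|_q\le Cn^{-1/2}(1+r)^{-d-1}.
\end{equation}

It remains to compare $\Phi_n$ with $\Psi$. Let $T=n^{-1/2}\sum_j(\xi_j^2-1)$. By \eqref{eq:sums}, both $S$ and $T$ are $\Om(1)$. Expanding $T^2=(|\xi|^2-n)^2/n$ shows that
\begin{equation}\label{eq:Hermite}
\sum_{j=1}^n\xi_j^4-\frac3n|\xi|^4=\sqrt n\,S-3T^2 .
\end{equation}
As $\kappa/8=3\lambda$, it follows that
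\[
n^{3/2}(\Phi_n-\Psi)(y)=n^{3/2}\lambda e^{-|y|^2/2}\Big(\sum_{j=1}^ny_j^4-\frac3n|y|^4\Big)=\lambda r^4e^{-|y|^2/2}\Big(S-\frac{3T^2}{\sqrt n}\Big).
\]
Now $|y|^2-r^2=r^2T/\sqrt n$, and $|e^{-u}-e^{-v}|\le|u-v|(e^{-u}+e^{-v})$ for all real $u,v$. Therefore
\[
\big|n^{3/2}(\Phi_n-\Psi)(y)-\lambda r^4e^{-r^2/2}S\big|\le\frac{|\lambda|r^4}{\sqrt n}\big(3T^2+r^2|ST|\big)\big(e^{-|y|^2/2}+e^{-r^2/2}\big).
\]
The last factor has $L_{2q}$-norm at most $C(1+r)^{-M}$, by Lemma \ref{le:decay} with all $\psi_j=\gamma$. By the Cauchy--Schwarz inequality, the right-hand side thus has $L_q$-norm at most $Cn^{-1/2}(1+r)^{-d-1}$. Together with \eqref{eq:swap} this proves the proposition.
\end{proof}

\subsection{Reduction to a sum of independent random variables}
We apply Proposition \ref{prop:pointwise} for each $t\ne0$, with $r$ and $\xi$ as in \eqref{eq:fixed-t}. Since $(1+|t|)^{-d-1}$ is integrable on $\R^d$, Minkowski's integral inequality gives
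\[
I_n=\frac\lambda{\sqrt n}\sum_{j=1}^n\int_{\R^d}|t|^4\,h\Big(\frac{\langle g_j,t\rangle}{|t|}\Big)\frac{e^{-|t|^2/2}}{(2\pi)^{d/2}}\,dt+\Om(n^{-1/2}).
\]
The $j$-th integral equals $3L(g_j)$, because for $x\in\R^d$ and a standard Gaussian vector $Z$ in $\R^d$,
\[
\E\big(\langle x,Z\rangle^4-6\langle x,Z\rangle^2|Z|^2+3|Z|^4\big)=3|x|^4-6(d+2)|x|^2+3d(d+2).
\]
Hence
\begin{equation}\label{eq:In}
I_n=\frac{\kappa}{8\sqrt n}\sum_{j=1}^nL(g_j)+\Om(n^{-1/2}).
\end{equation}

\subsection{Calculation of the parameters}
The moments $\E|g_1|^{2k}=d(d+2)\cdots(d+2k-2)$ give
\begin{align*}
\E L(g_1)&=d(d+2)\,[\,1-2+1\,]=0,\\
\E|g_1|^2L(g_1)&=d(d+2)\,[\,(d+4)-2(d+2)+d\,]=0,\\
\E|g_1|^4L(g_1)&=d(d+2)\,[\,(d+4)(d+6)-2(d+2)(d+4)+d(d+2)\,]=8d(d+2).
\end{align*}
Consequently $\E L(g_1)^2=8d(d+2)$.

By \eqref{eq:sums} and \eqref{eq:In} we have $I_n=\Om(1)$. So \eqref{eq:exact} and \eqref{eq:Jacobian} give $D_n=aI_n+\Om(n^{-1/2})$, and \eqref{eq:expansion} follows from \eqref{eq:In}. By the classical Central Limit Theorem, $D_n$ converges in distribution to a centered Gaussian variable with variance
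\[
\Big(\frac{a\kappa}8\Big)^2\cdot8d(d+2)=\Sigma_{p,d}^2 .
\]
Since $D_n=\Om(1)$, it also converges in $\Wass_q$ for every $q\ge1$. \qed

\end{document}
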